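\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,array}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ecc}{ecc}
\newcommand{\odiam}{\overrightarrow{\diam}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\title{A short proof of the asymptotically tight bound on oriented diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f(d)$ be the largest oriented diameter of a finite connected bridgeless simple graph of diameter $d$. Ai, Chen, Feng, Lei, Lin, Ren, Wang and Zheng recently showed that $f(d)$ exceeds the lower bound $\lceil d^2/2\rceil+d$ of Chv\'atal and Thomassen by at most $18$. We give a short self-contained proof, which also lowers $18$ to $12$.

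As in their proof, we orient a central subgraph and extend its orientation outwards. We build this subgraph from a closest pair of vertices $p,q$ satisfying $\ecc(p)+\ecc(q)\le d+\dist(p,q)$. If $p$ and $q$ are near each other, the subgraph is cheap to cross. If they are far apart, the minimality of the pair saves a whole layer of the extension, and this saving pays for the crossing.
\end{abstract}

\textbf{Keywords.} Strong orientation, oriented diameter, eccentricity.

\section{Introduction}

Graphs in this paper are finite and simple. An orientation of a graph is strong if each vertex can reach each other vertex along a directed path, and its diameter is then the largest directed distance between two vertices. By a theorem of Robbins~\cite{Robbins}, the connected graphs with a strong orientation are exactly those without a bridge. For such a graph $G$, the oriented diameter $\odiam(G)$ is the least diameter of a strong orientation. Let $f(d)$ be the maximum of $\odiam(G)$ over connected bridgeless graphs of diameter $d$.

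Chv\'atal and Thomassen~\cite{CT} showed in 1978 that $\lceil d^2/2\rceil+d\le f(d)\le2d^2+2d$ for $d\ge2$; for the odd case of the lower bound, see Kwok, Liu and West~\cite{KLW}. For small diameters it is known that $f(2)=6$~\cite{CT}, $f(3)=9$~\cite{KLW,WC} and $12\le f(4)\le16$~\cite{FLLR}. The leading coefficient of the general upper bound was lowered to $1.373$ by Babu, Benson, Rajendraprasad and Vaka~\cite{BBRV}, and to $1$ by Ai, Lei and Ren~\cite{ALR}. The optimal coefficient $1/2$ was obtained independently by Ai, Feng, Lei and Ren~\cite{AFLR} and by Chen, Lin, Wang and Zheng~\cite{CLWZ}, with linear terms $7d$ and $6d$, respectively. The two groups together~\cite{Source} then proved
\[
f(d)\le\lceil d^2/2\rceil+d+18 .
\]
Their proof of this last bound is considerably longer than the proofs in~\cite{AFLR,CLWZ}. It uses several recursive orientations of auxiliary graphs, and it rebuilds a central subgraph repeatedly. We give a short proof of the following slightly stronger statement.

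\begin{theorem}\label{thm:main}
If $G$ is a connected bridgeless graph of diameter $d$, then
\[
\odiam(G)\le\left\lceil\frac{d^2}{2}\right\rceil+d+12 .
\]
\end{theorem}

The proof quotes no earlier result, but its framework is borrowed. Extending an orientation by ears, one layer at a time, goes back to~\cite{CT}. The central subgraph, obtained by cutting the graph between two vertices $p,q$ and reversing a shortest $p$--$q$ path, comes from~\cite{CLWZ}, as does the potential used to estimate its distances. We use the version in~\cite[Lemmas~2.1 and~2.2]{Source}. Three further ideas come from~\cite[Section~3]{Source}: measuring an outside path relative to the vertex where it meets the central subgraph, colouring tree branches red and blue by means of a maximal independent set, and using a vertex far from the top of a branch to find shorter routes.

Two new steps account for the simplification. First, we take $p,q$ to be a closest pair with $\ecc(p)+\ecc(q)\le d+\dist(p,q)$. This single choice replaces the rebuilding. Second, we repeat the cut of the central construction inside a red branch, between its top vertex and a vertex farthest from it. This saves a whole layer at once (Lemma~\ref{lem:cell}), and it replaces the recursive path improvements of~\cite{Source}.

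We now fix the notation. Throughout, $G$ is connected and bridgeless, $d$ is its diameter, and $r=\lfloor d/2\rfloor$. Distances without a subscript are taken in $G$, and $\ecc(v)=\max_x\dist(v,x)$. The length of a walk $P$ is $|P|$. We write $[\mathcal P]$ for $1$ if the statement $\mathcal P$ holds and for $0$ otherwise. For $U\subseteq V(G)$, the \emph{edges of $U$} are the edges with at least one end in $U$. The \emph{attachments} of $U$ are the vertices outside $U$ with a neighbour in $U$, and they form the set $N(U)$.

A \emph{height function} is a map $\mu:V(G)\to\mathbb Z$ whose values at adjacent vertices differ by at most one. Given $\mu$ and an integer $k\ge0$, a set $U$ is a \emph{$k$-region} if $0\le\mu\le k$ on $U\cup N(U)$ and every $x\in U$ has a neighbour of height $\mu(x)+1$. In particular $\mu\le k-1$ on $U$, and a $0$-region is empty. A vertex $v$ is \emph{loose} if $\ecc(v)+\mu(v)>d$.

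Section~\ref{sec:central} constructs the central subgraph and shows that the remaining vertices form two regions. Section~\ref{sec:regions} orients a region, with a saving when its highest vertices are loose. Section~\ref{sec:joining} adds up the estimates.

\section{A central subgraph}\label{sec:central}

In this section we choose $p$ and $q$, divide the vertices into two parts, and orient a subgraph $H$ that contains all edges between the parts. Lemma~\ref{lem:loose} records what the choice of $p,q$ gives, and Lemma~\ref{lem:core} bounds the distances in $H$. We assume here that every vertex has eccentricity greater than $d/2$. The other case is treated at the start of Section~\ref{sec:joining}.

Call a pair of vertices $p,q$ \emph{good} if
\[
\ecc(p)+\ecc(q)\le d+\dist(p,q).
\]
Any two vertices at distance $d$ form a good pair. Fix a good pair for which $h=\dist(p,q)$ is least, and fix integers $e_p\ge\ecc(p)$ and $e_q\ge\ecc(q)$ with $e_p+e_q=d+h$. Name the two vertices so that $e_p\le e_q$ if $d$ is even and $e_p\ge e_q$ if $d$ is odd. Put
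\[
\alpha(x)=e_p-\dist(p,x),\qquad \beta(x)=e_q-\dist(q,x),\qquad \mu=\min\{\alpha,\beta\}.
\]
These are nonnegative height functions. We have $\alpha+\beta\le d$, with equality on every shortest $p$--$q$ path. The two parts are
\[
X=\{x:\beta(x)<\alpha(x)\},\qquad Y=\{x:\alpha(x)\le\beta(x)\}.
\]
On $X$ we have $\mu=\beta\le k_X$, and on $Y$ we have $\mu=\alpha\le k_Y$, where $k_X=\lceil d/2\rceil-1$ and $k_Y=r$. Since $e_p,e_q>d/2$, we have $p\in X$ and $q\in Y$, with $\mu(p)=d-e_p$ and $\mu(q)=d-e_q$. Hence
\begin{equation}\label{eq:pq}
h=d-\mu(p)-\mu(q),\qquad
\begin{cases}
\mu(q)\le\mu(p)\le r-1&\text{if $d$ is even},\\
\mu(p)\le\mu(q)\le r&\text{if $d$ is odd}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:loose}
Every $v\in X$ with $\mu(v)>\mu(p)$ is loose, and so is every $v\in Y$ with $\mu(v)>\mu(q)$.
\end{lemma}

\begin{proof}
If $v\in Y$ and $\mu(v)>\mu(q)$, then $\dist(p,v)<h$, so the pair $p,v$ is not good. Thus $\ecc(v)+\mu(v)\ge\ecc(v)+\ecc(p)-\dist(p,v)>d$. For $v\in X$, use the pair $q,v$ in the same way.
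\end{proof}

\begin{lemma}\label{lem:core}
There is a strongly oriented subgraph $H$ such that $X\setminus V(H)$ is a $k_X$-region with attachments in $X\cap V(H)$, and $Y\setminus V(H)$ is a $k_Y$-region with attachments in $Y\cap V(H)$. Moreover, for all $u,v\in V(H)$,
\begin{equation}\label{eq:core}
\mu(u)+\dist_H(u,v)+\mu(v)\le d+2h+d\,[u\in X]+d\,[v\in Y\text{ and }\mu(v)<k_Y],
\end{equation}
where $\dist_H$ is the directed distance in $H$.
\end{lemma}

\begin{proof}
Call an edge between $X$ and $Y$ \emph{crossing}. Fix a shortest $p$--$q$ path $Q$. As $\beta-\alpha$ increases along $Q$, exactly one edge of $Q$ is crossing; call it \emph{critical}. For each $x\in X\setminus\{p\}$ choose a neighbour with $\alpha$ larger by one, taking it on $Q$ if $x$ is on $Q$. This neighbour lies in $X$, because $\beta$ grows by at most one. We obtain a tree on $X$ rooted at $p$. In the same way, neighbours with $\beta$ larger by one give a tree on $Y$ rooted at $q$.

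Direct $Q$ from $q$ to $p$. Direct the other tree edges away from $p$ in $X$ and towards $q$ in $Y$, and direct the noncritical crossing edges from $X$ to $Y$. Given a noncritical crossing edge, follow the trees from its two ends until they first meet $Q$. Together with the segment of $Q$ between the meeting points, this gives a directed cycle through the critical edge. There is at least one such cycle, since the critical edge is not a bridge. Their union $H$ is therefore strong and contains every crossing edge.

Consequently all neighbours of a vertex $x\in X\setminus V(H)$ lie in $X$. One of them is closer to $q$, and so has height $\mu(x)+1$. The same argument with $p$ applies in $Y$. This proves the statements about regions.

For the distances, put $\psi=-\alpha$ on $X$ and $\psi=\beta$ on $Y$. Each arc of $H$ outside $Q$ increases $\psi$ by at least one; for a crossing arc this holds because $\alpha\ge1$ on $X$ and $\beta\ge0$. The critical arc decreases $\psi$ by $d+1$, and every other arc of $Q$ decreases it by one. A path uses each of the $h$ arcs of $Q$ at most once. Hence a directed $u$--$v$ path $P$ in $H$ satisfies
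\begin{equation}\label{eq:potential}
|P|\le\psi(v)-\psi(u)+2h+d\,[P\text{ uses the critical arc}].
\end{equation}
We have $\mu-\psi\le d$ and $\mu+\psi\le0$ on $X$, whereas $\mu-\psi\le0$ and $\mu+\psi\le d$ on $Y$. Thus \eqref{eq:potential} gives \eqref{eq:core}, except when $v\in Y$ and $\mu(v)=k_Y$.

In that case let $x$ be a neighbour of $v$ with $\alpha(x)=k_Y+1$; then $x\in X$. If $xv$ is critical, then $v$ is the tail of the critical arc. A path ending at $v$ avoids this arc, so \eqref{eq:potential} again gives \eqref{eq:core}. Otherwise $x\to v$ is an arc of $H$, and $\psi(x)=-\mu(v)-1$. Applying \eqref{eq:potential} to a $u$--$x$ path gives
\[
\dist_H(u,v)\le\dist_H(u,x)+1\le-\mu(v)-\psi(u)+2h+d,
\]
and \eqref{eq:core} follows.
\end{proof}

\section{Orientations of regions}\label{sec:regions}

This section produces short directed walks between the vertices of a region and its attachments. Lemma~\ref{lem:layer} removes one layer, and iterating it gives the basic bound of Lemma~\ref{lem:basic}. Lemma~\ref{lem:cell} obtains the saving at a loose vertex, and Lemma~\ref{lem:saving} states the result in the form needed later. Here $\mu$ is any height function. Edges that a construction leaves unoriented may be directed arbitrarily at the end.

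Let $U$ be a $k$-region, some of whose edges are oriented, and let $x\in U\cup N(U)$. An \emph{exit} of $x$ is a directed walk along edges of $U$ from $x$ to an attachment $s$. An \emph{entry} of $x$ is such a walk from an attachment $s$ to $x$. Length zero is allowed. In both cases the \emph{cost} of the walk $P$ is
\[
|P|+\mu(x)-\mu(s).
\]
Equivalently, when $P$ is read from $x$ to $s$, an edge costs $0$, $1$ or $2$ according as it goes up, stays level or goes down. The same rule gives a cost to each segment of $P$, and costs add under concatenation. In view of the last term of \eqref{eq:core}, we penalize entries that start below height $k$: the \emph{charge} of an entry from $s$ is its cost plus $(2k-1)[\mu(s)<k]$. Reversing all edges exchanges exits and entries and preserves costs.

\begin{lemma}\label{lem:layer}
Let $U$ be a $k$-region with $k\ge1$. We can orient some edges of $U$, and partition $U$ into a set $B$ and a family of sets called red cells, so that the following hold. Here $A$ is the set of vertices of $U$ incident with an oriented edge.
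\begin{enumerate}
\item[(i)] Each red cell $C$ contains a vertex of $A$ of height $k-1$, its apex. Every other $x\in C$ has a neighbour in $C$ of height $\mu(x)+1$.
\item[(ii)] The set $B\setminus A$ and the sets $C\setminus A$ are $(k-1)$-regions, and no edge joins two of them. The attachments of $C\setminus A$ lie in $C\cap A$.
\item[(iii)] Each $s\in C\cap A$ has an entry of charge $0$ and an exit of cost at most $2\mu(s)+1$.
\item[(iv)] Each vertex of $B\cap A$, and each attachment of $B\setminus A$, has an exit of cost $0$ and an entry of charge at most $2k-1$.
\end{enumerate}
In \textup{(iii)} and \textup{(iv)}, exits and entries are those of $U$.
\end{lemma}

\begin{proof}
Give each $x\in U$ a \emph{parent}, that is, a neighbour of height $\mu(x)+1$. The \emph{chain} of a vertex of $U\cup N(U)$ is the path that follows parents until it first meets $N(U)$. For each $v\in U$ of height $k-1$, the \emph{cell} with \emph{apex} $v$ consists of the vertices of $U$ whose chains contain $v$. The parent of $v$ is an attachment of height $k$, and distinct cells are disjoint. Choose a maximal family of cells no two of which are joined by an edge, and colour their vertices red. Colour all other vertices of $U\cup N(U)$ blue, and let $B$ be the set of blue vertices in $U$. The chain of a blue vertex is entirely blue.

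A \emph{link} is an edge between a red and a blue vertex, other than the edge from an apex to its parent. For every link $xy$ with $x$ red, direct the chain of $x$ downwards, direct $xy$ from $x$ to $y$, and direct the chain of $y$ upwards. Call the resulting directed walk an \emph{ear}. No edge receives two directions: a link lies on no chain, and the direction of a chain edge is determined by the colour of its lower end.

Every cell contains an end of a link. For a red cell, the edge from the apex to its parent is not a bridge, so a second edge leaves the cell. Its other end is blue, so it is a link. Any other cell is joined to a red cell, by maximality. Hence $A$ contains every vertex of $U$ of height $k-1$, which gives (i). It follows that $\mu\le k-2$ on $U\setminus A$, so all neighbours of $U\setminus A$ have height at most $k-1$. Every edge leaving a red cell is oriented, and (ii) follows.

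Consider a vertex $s\in U$ on the ear of a link $xy$. If $s$ is red, the ear descends to $s$ from height $k$, which is an entry of charge $0$. It continues from $s$ to $y$ in at most $\mu(s)+1$ steps, at cost at most $2\mu(s)+1$, and then ascends at no cost. This proves (iii). If $s$ is blue, the symmetric calculation gives an exit of cost $0$ and an entry from height $k$ of cost at most $2\mu(s)+1\le2k-1$. Finally, an attachment of $B\setminus A$ that is not in $B\cap A$ lies in $N(U)$ and has height at most $k-1$. For this vertex the walk of length zero has cost $0$ and charge $2k-1$. This proves (iv).
\end{proof}

The next lemma is a weighted form of the radius theorem of Chv\'atal and Thomassen~\cite{CT}; compare~\cite[Lemma~3.3]{Source}.

\begin{lemma}\label{lem:basic}
The edges of a $k$-region can be oriented so that each of its vertices has an exit of cost at most $k^2$ and an entry of charge at most $k^2$.
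\end{lemma}

\begin{proof}
Use induction on $k$, the case $k=0$ being empty. Apply Lemma~\ref{lem:layer}, and orient the $(k-1)$-regions in (ii) by induction. Their exits and entries of cost at most $(k-1)^2$ extend, by (iii) and (iv), to exits and entries of the whole region. The extension adds at most $2k-1$ to the cost of an exit or the charge of an entry, for a total of at most $k^2$. The vertices of $A$ are covered directly by (iii) and (iv).
\end{proof}

We now come to the main step. If the apex of a red cell is loose, then a vertex of height $0$ in the cell cannot reach the farthest vertices of the apex by a shortest path through the apex. We cut the cell according to this distinction. One side misses the bottom layer and the other misses the top layer, so each side needs one layer fewer.

\begin{lemma}\label{lem:cell}
In Lemma~\ref{lem:layer}, suppose that $k\le d/2$ and that the apex $v$ of a red cell $C$ is loose. Then the edges of $C\setminus A$ can be oriented so that every vertex of $C$ has, with respect to $U$, an exit of cost at most $(k-1)^2+2$ and an entry of charge at most $(k-1)^2$.
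\end{lemma}

\begin{proof}
Write $m=\mu(v)=k-1$ and $S=C\cap A$. Since $v$ is loose, $m\ge1$ and there is a vertex $z$ with $\dist(v,z)\ge d-m+1$. By Lemma~\ref{lem:layer}(i), every $x\in C$ satisfies $\dist(v,x)\le m-\mu(x)$. As $d-m+1>m$, we have $z\notin C$. Define
\[
g(x)=m-1+\dist(v,z)-\dist(x,z).
\]
Since $\dist(x,z)\le d$ and $\dist(v,z)-\dist(x,z)\le\dist(v,x)$, we have
\begin{equation}\label{eq:g}
g(x)\ge0,\qquad g(x)+\mu(x)\le2m-1\qquad(x\in C).
\end{equation}
Let $C_1=\{x\in C:g(x)<\mu(x)\}$ and $C_2=C\setminus C_1$. Then $v\in C_1$, we have $\mu\ge1$ on $C_1$, and $\mu\le m-1$ on $C\setminus\{v\}$.

\emph{The new arcs.} For each $x\in C_1\setminus S$ choose a neighbour with $\mu$ larger by one, and for each $y\in C_2\setminus S$ choose a neighbour with $g$ larger by one. The chosen neighbour lies in $C$ by Lemma~\ref{lem:layer}(ii). It lies in the same part $C_i$, since $\mu$ and $g$ both change by at most one along an edge. Following these choices leads from each $x\in C$ to $S$ along a path $P_x$, which has length zero if $x\in S$. For every edge $x_0y_0$ of $C\setminus S$ with $x_0\in C_1$ and $y_0\in C_2$, direct $P_{x_0}$ towards $x_0$, direct the edge from $x_0$ to $y_0$, and direct $P_{y_0}$ away from $y_0$. These directions agree, because $\mu$ decreases along the new arcs in $C_1$ and $g$ increases along those in $C_2$. Let $S'$ consist of $S$ and the vertices of these paths. We claim the following upper bounds:
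\begin{equation}\label{eq:cell}
\begin{array}{l|cc}
&\text{cost of an exit}&\text{charge of an entry}\\ \hline
v&2m+1&0\\
x\in C_1\cap S',\ x\ne v&4m-2&0\\
y\in C_2\cap S'&2m&2m-1
\end{array}
\end{equation}
For the vertices of $S$ they follow from Lemma~\ref{lem:layer}(iii). The other vertices of $C_1\cap S'$ are reached from $S$ by descending paths, so they also have entries of charge $0$.

Let $y\in C_2\setminus S$ lie on the path $P_{y_0}$ of an oriented edge $x_0y_0$, and let $s\in S$ be the end of this path. The segment from $y$ to $s$ costs $g(s)-g(y)+\mu(y)-\mu(s)\le g(s)-\mu(s)$. Adding the exit of $s$ gives cost at most $g(s)+\mu(s)+1\le2m$, by \eqref{eq:g}. To enter $y$, extend the entry of $x_0$ by the segment from $x_0$ to $y$. Its cost is
\[
1+g(y)-g(y_0)+\mu(y)-\mu(x_0)\le g(y)+\mu(y)\le2m-1,
\]
since $g(y_0)\ge0$ and $\mu(x_0)\ge1$. Now let $x\in C_1\setminus S$ lie on $P_{x_0}$. The segment from $x$ to $y_0$ has length $\mu(x)-\mu(x_0)+1\le\mu(x)$, so it costs at most $2\mu(x)\le2m-2$. Adding the exit of $y_0$ gives $4m-2$. This proves \eqref{eq:cell}. Every exit bound in \eqref{eq:cell} is at most $m^2+2$, and every entry bound is at most $m^2$.

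\emph{The remaining vertices.} Put $W_i=C_i\setminus S'$. No edge of $W_i$ is oriented yet. Every edge of $C\setminus S$ between $C_1$ and $C_2$ has both ends in $S'$, so $N(W_i)\subseteq C_i\cap S'$. The set $W_2$ is an $(m-1)$-region. Orient it by Lemma~\ref{lem:basic}. With \eqref{eq:cell}, its vertices obtain exits of cost at most $(m-1)^2+2m=m^2+1$ and entries of charge at most $(m-1)^2+2m-1=m^2$.

The set $W_1$ is an $(m-1)$-region for the height function $\mu-1$, and no attachment other than $v$ has the top height. The shift of heights does not change costs. Orient $W_1$ by Lemma~\ref{lem:basic} and reverse all its edges. Each vertex of $W_1$ is then reached from $N(W_1)$ at cost at most $(m-1)^2$, which gives an entry of charge at most $(m-1)^2$. The vertex also reaches either $v$ at cost at most $(m-1)^2$, or another attachment at cost at most $(m-1)^2-(2m-3)=(m-2)^2$. By \eqref{eq:cell}, both alternatives give an exit of cost at most
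\[
(m-1)^2+2m+1=(m-2)^2+4m-2=m^2+2.\qedhere
\]
\end{proof}

Outside the red cells, Lemma~\ref{lem:layer} makes the exits cheap. Reversing the construction on the next layer makes the entries cheap as well.

\begin{lemma}\label{lem:saving}
Let $U$ be a $k$-region with $k\le d/2$, and let $\ell\ge0$ be an integer such that every vertex of $U$ of height greater than $\ell$ is loose. The edges of $U$ can be oriented so that each vertex of $U$ has an exit of cost at most $(k-1)^2+2\ell+2$ and an entry of charge at most $(k-1)^2+2\ell+4$.
\end{lemma}

\begin{proof}
Use induction on $k$. If $k\le\ell+1$, then $k^2\le(k-1)^2+2\ell+1$, and Lemma~\ref{lem:basic} suffices. Let $k\ge\ell+2$ and apply Lemma~\ref{lem:layer}. Every apex is loose, so Lemma~\ref{lem:cell} deals with the red cells.

We can orient the $(k-1)$-region $B\setminus A$ so that its own exits cost at most $(k-1)^2+2\ell+2$ and its own entries cost at most $(k-2)^2+2\ell+2$. For $k=2$, use Lemma~\ref{lem:basic}. For $k\ge3$, reverse the orientation given by induction, and note that $(k-2)^2+4\le(k-1)^2+2$. By Lemma~\ref{lem:layer}(iv), the exits extend at no cost, and the entries extend to entries of $U$ of charge at most
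\[
(k-2)^2+2\ell+2+(2k-1)=(k-1)^2+2\ell+4.
\]
The vertices of $B\cap A$ satisfy the required bounds by (iv) alone.
\end{proof}

\section{Joining the paths}\label{sec:joining}

A walk between two vertices will consist of an exit, a path in $H$, and an entry. The terms $2\ell$ in Lemma~\ref{lem:saving} will combine with the term $2h$ in \eqref{eq:core} to give a total that does not depend on $h$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number $\lceil d^2/2\rceil+d$ equals $2r^2+2r$ for $d=2r$, and $2r^2+4r+2$ for $d=2r+1$. Suppose first that some vertex $o$ has eccentricity at most $d/2$. Then $d=2r$, and $V(G)\setminus\{o\}$ is an $r$-region for the height function $r-\dist(o,\cdot)$. By Lemma~\ref{lem:basic}, every vertex has directed walks to and from $o$ of length at most $r^2+r$. Hence $\odiam(G)\le2r^2+2r$.

Otherwise take $\mu$, $X$, $Y$ and $H$ from Section~\ref{sec:central}. By Lemmas~\ref{lem:loose} and~\ref{lem:core}, we may apply Lemma~\ref{lem:saving} to $X\setminus V(H)$ with $(k,\ell)=(k_X,\mu(p))$, and to $Y\setminus V(H)$ with $(k,\ell)=(k_Y,\mu(q))$. The edges of these two regions and the edges of $H$ form three disjoint sets, so the orientations combine. For a vertex of $H$, use the walk of length zero as both its exit and its entry, with the value of $k$ for its part. This walk also satisfies the bounds of Lemma~\ref{lem:saving}, since $2k-1\le(k-1)^2+2$.

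Let $x,y\in V(G)$. Take an exit of $x$, of cost $c$ and ending at $u\in V(H)$, and an entry of $y$, of cost $c'$ and starting at $v\in V(H)$, as supplied above. Then $u$ lies in the same part as $x$, and $v$ lies in the same part as $y$. Since $\mu\ge0$, the two walks have lengths at most $c+\mu(u)$ and $c'+\mu(v)$. Put
\[
\sigma=c+d\,[u\in X],\qquad \tau=c'+d\,[v\in Y\text{ and }\mu(v)<k_Y].
\]
By \eqref{eq:core} and \eqref{eq:pq}, the directed distance from $x$ to $y$ is at most
\begin{equation}\label{eq:total}
\sigma+\tau+d+2h=\sigma+\tau+3d-2\mu(p)-2\mu(q).
\end{equation}
If $y\in Y$, then $\tau$ exceeds the charge of the entry by at most $d-2r+1$. If $y\in X$, then $\tau$ is at most that charge. Recall that $k_Y=r$, and that $k_X$ is $r-1$ for even $d$ and $r$ for odd $d$. Lemma~\ref{lem:saving} now gives these upper bounds:
\[
\begin{array}{l|ll}
&d=2r&d=2r+1\\ \hline
\sigma\text{ for }x\in X&r^2-2r+6+2\mu(p)&r^2+4+2\mu(p)\\
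\sigma\text{ for }x\in Y&r^2-2r+3+2\mu(q)&r^2-2r+3+2\mu(q)\\ \hline
\tau\text{ for }y\in Y&r^2-2r+6+2\mu(q)&r^2-2r+7+2\mu(q)\\
\tau\text{ for }y\in X&r^2-4r+8+2\mu(p)&r^2-2r+5+2\mu(p)
\end{array}
\]
By \eqref{eq:pq}, in each column the second entry is at most the first, and the fourth is at most the third. Substituting the first and third entries into \eqref{eq:total} cancels $\mu(p)$ and $\mu(q)$. It leaves $2r^2+2r+12$ for $d=2r$, and $2r^2+4r+14$ for $d=2r+1$. Thus the orientation is strong and has diameter at most $\lceil d^2/2\rceil+d+12$.
\end{proof}

\end{document}
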